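\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\title[Optimal Divisibility for Graph Hypersurfaces]{Optimal Divisibility for Graph Hypersurfaces over $\FF_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\bar N(q)$ count the $\FF_q$-points in the projective complement of the hypersurface of a connected graph with $n$ edges and $h\geq1$ independent cycles.
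Under mild conditions on the graph Schnetz showed that $q^2$ divides $\bar N(q)$, and that $q^3$ does if $n>2h$. We prove that $q^\nu$ divides $\bar N(q)$, where
$\nu=\min\{n-h,\,2+(n-2h)_+,\,6+(n-3h+3)_+\}$, and that this exponent is optimal for every pair $(n,h)$ and in every characteristic.
We also find the optimal exponent for the dual graph polynomial. It grows quadratically with the average vertex-degree.

The proof of optimality shows that an obstruction to Kontsevich's conjecture passes from a spanning subgraph to the whole graph.
In particular, every complete graph with at least 8 vertices is a counter-example.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1997 Kontsevich suggested that the number of zeros of a graph polynomial $\Psi_\Gamma$ over $\FF_q$ is always a polynomial in $q$ (see Sect.\ \ref{s21} for definitions).
Stanley confirmed the analogous statement for the dual polynomial $\bar\Psi_\Gamma$ of complete graphs \cite{STAN}, and Stembridge checked all graphs with at most 12 edges \cite{STEM}.
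Belkale and Brosnan refuted the conjecture \cite{BB}. Explicit counter-examples were found by Schnetz \cite{SCH} and by Doryn \cite{DOR1}.
One of the examples in \cite{SCH} contains a K3 surface, whose modularity was established by Brown and Schnetz \cite{BS}.

These counter-examples are visible in the lowest order in $q$. Let $\Gamma$ have $n$ edges and $h\geq1$ independent cycles, and let $\bar N(\Psi_\Gamma)$ be the number of points
in the projective complement of its hypersurface. The main structure theorem of \cite{SCH} (Thm.\ 2.9 there) states that
\begin{equation*}
\bar N(\Psi_\Gamma)=q^{n-1}+O(q^{n-3})\quad\hbox{and}\quad\bar N(\Psi_\Gamma)\equiv0\mod q^2
\end{equation*}
for simple 2-connected graphs. In the presence of a 3-valent vertex it also gives a formula for $c_2(\Gamma,q)\equiv\bar N(\Psi_\Gamma)/q^2$ mod $q$, which vanishes if $n>2h$ (Cor.\ 2.10 there).
Divisibility by $q^2$ was extended to all connected graphs with at least three vertices in \cite{BS}. For the dual polynomial Doryn proved divisibility by $q^2$, and by $q^3$ if $n>2\deg\bar\Psi_\Gamma$
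and $\Gamma$ has a cycle of length $\leq4$ \cite{DOR2}. Much is now known about $c_2$, see e.g.\ \cite{BSY}, \cite{PY}. However, apart from the evident factor $q$ for each vertex of degree $\leq2$,
we are not aware of an earlier general result for $\Psi_\Gamma$ beyond $q^3$. The theorem of Ax \cite{AX} provides the exponent $\lceil n/h\rceil-1$, which is at most 2 if there are no such vertices.

The error term $O(q^{n-3})$ cannot be improved, since $K_{2,4}$ has $\bar N=q^7-2q^5$. The congruence can, and we determine its optimal form.
With $a_+=\max(a,0)$ we prove (Thm.\ \ref{thm1}) that $\bar N(\Psi_\Gamma)$ is divisible by $q^{\nu(n,h)}$, where
\begin{equation}\label{nu}
\nu(n,h)=\min\{\,n-h,\ \ 2+(n-2h)_+,\ \ 6+(n-3h+3)_+\}.
\end{equation}
For example, $q^6$ divides $\bar N(\Psi_\Gamma)$ for every connected cubic graph with at least 12 vertices. If $\Gamma$ has $d+1\geq2$ vertices then $\bar N(\bar\Psi_\Gamma)$ is divisible by $q^{\mu(n,d)}$, where
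\begin{equation}\label{mu}
\mu(n,d)=\min_{1\leq k\leq(d+1)/2}\big[\,k(k-1)+(n-kd)_+\big].
\end{equation}
The latter bound holds for the determinant of any symmetric $d\times d$ matrix of linear forms in $n$ variables. We also identify the coefficients of $q^2$, $q^6$, $q^{12},\ldots$ in the ranges
where they are the leading ones. Up to sign they count matrices of corank at least 3, 5, $7,\ldots$ [Eq.\ (\ref{lead})].

The larger part of the paper shows that both exponents are optimal, for all values of their arguments and in every characteristic (Thm.\ \ref{thm2}).
For $h\geq3$ the exponent $\nu$ stays optimal among simple 2-connected graphs. The critical case is that of cubic graphs, where we use a family that begins with the Heawood graph.
We do not count the points of these examples. We express a zeta-function modulo $p$ by a linear operator and use iterated residues to show that the operator is not nilpotent.

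The same operator gives new counter-examples to Kontsevich's conjecture. Suppose $\Gamma$ has a connected spanning subgraph $\gamma$ with $n(\gamma)=2h(\gamma)\geq6$ and $c_2(\gamma,p)\not\equiv0,-1$ for one prime $p$.
Then $\bar N(\Psi_\Gamma)$ is not a polynomial in $q$ (Thm.\ \ref{thm3}). Using the examples of \cite{SCH} and \cite{BS} we conclude that the complete graph $K_m$ is a counter-example for all $m\geq8$,
in contrast to Stanley's result for its dual polynomial. For $m\geq9$ the count is not even a quasi-polynomial (Cor.\ \ref{cor2}).

\section{Divisibility of Point Counts}
\subsection{Definitions and Congruences}\label{s21}

All graphs are connected and may have multiple edges and self-loops. The graph polynomial and its dual are the sums over spanning trees
\begin{equation*}
\Psi_\Gamma(x)=\sum_T\prod_{e\notin T}x_e,\qquad\bar\Psi_\Gamma(x)=\sum_T\prod_{e\in T}x_e.
\end{equation*}
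For a homogeneous polynomial $f$ of positive degree in $n$ variables we follow \cite{SCH} and write $\bar N(f)=|\{x\in\FF_q^n:f(x)\neq0\}|/(q-1)$.

A \emph{system of type} $(n,d)$ is a symmetric $d\times d$ matrix $M(x)$ of linear forms in $x_1,\ldots,x_n$. We write $N_c=N_c(M)$ for the number of $x\in\FF_q^n$ at which $M(x)$ has corank at least $c$.
For a column vector $\ell$ we abbreviate $\ell\ell^T$ by $\ell^2$. A graph has two systems,
\begin{equation*}
M_\Gamma(x)=\sum_ex_e\ell_e^2,\qquad L_\Gamma(x)=\sum_{e=uv}x_e(\epsilon_u-\epsilon_v)^2.
\end{equation*}
Here $\ell_e\in\ZZ^h$ lists the coefficients of the oriented edge $e$ in a basis of $H_1(\Gamma,\ZZ)$. The vector $\epsilon_v$ is zero for one root vertex, and the other $\epsilon_v$ form the standard basis of $\ZZ^{n-h}$.
The matrix-tree theorem gives $\det M_\Gamma=\Psi_\Gamma$ and $\det L_\Gamma=\bar\Psi_\Gamma$ (see \cite{BEK}, \cite{STAN}).

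Moments of the corank are a standard tool for spaces of matrices \cite{DEL}. For symmetric matrices one can treat even and odd coranks separately. We set
\begin{equation*}
a_j=n-jd+j(j-1).
\end{equation*}

\begin{lem}\label{lem1}
Let $M$ be a system of type $(n,d)$ over $\FF_q$ and let $\kappa(x)$ be the corank of $M(x)$. For $j\geq1$ and $\varepsilon\in\{0,1\}$ we have
\begin{equation*}
S_j^\varepsilon:=\sum_{x:\ \kappa(x)\equiv\varepsilon\ {\rm mod}\ 2}q^{j\kappa(x)}\ \in\ q^{\min(a_1,\ldots,a_j)}\ZZ.
\end{equation*}
\end{lem}
\begin{proof}
First let $j=1$. Choose a non-trivial additive character $\psi$ of $\FF_q$ and let $z\mapsto\bar z$ be the conjugation of $\FF_{q^2}$. Then
\begin{eqnarray*}
\sum_{u,v\in\FF_q^d}\psi(u^TM(x)v)&=&q^{d+\kappa(x)},\\
\sum_{z\in\FF_{q^2}^d}\psi(\bar z^TM(x)z)&=&(-1)^{d-\kappa(x)}q^{d+\kappa(x)}.
\end{eqnarray*}
The second identity holds in every characteristic, because Hermitian forms can be diagonalized and $\sum_{z\in\FF_{q^2}}\psi(a\bar zz)=-q$ for $a\in\FF_q^\times$. Summation over $x$ yields
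\begin{equation*}
S_1^0+S_1^1=q^{n-d}Z^+,\qquad S_1^0-S_1^1=(-1)^dq^{n-d}Z^-,
\end{equation*}
where $Z^+$ counts the $(u,v)$ with $u^TM(x)v=0$ for all $x$, and $Z^-$ counts the $z$ with $\bar z^TM(x)z=0$ for all $x$.
The involutions $(u,v)\mapsto(v,u)$ and $z\mapsto\bar z$ of these two sets have the same number of fixed points. Hence $Z^+\equiv Z^-$ mod 2 and $S_1^\varepsilon\in q^{n-d}\ZZ$.

In general, $q^{(j-1)\kappa(x)}$ is the number of $(j-1)$-tuples in the kernel of $M(x)$. We group the tuples by their span $U$, of dimension $i\leq j-1$.
The number of tuples that span $U$ is $\prod_{l=0}^{i-1}(q^{j-1}-q^l)$, a multiple of $q^{\binom i2}$. The $x$ with $M(x)U=0$ form a vector space of dimension $n'\geq n-id+\binom i2$.
On this space $M$ induces a system of type $(n',d-i)$ with corank $\kappa(x)-i$. By the case $j=1$ the contribution of $U$ to $S_j^\varepsilon$ lies in $q^b\ZZ$ with
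$b=\binom i2+i+n'-(d-i)\geq a_{i+1}$.
\end{proof}

\begin{prop}\label{prop1}
Let $k\geq2$ and let $M$ be a system of type $(n,d)$ over $\FF_q$ with $d\geq2k-3$ and $n\geq(k-1)d$.
\begin{enumerate}
\item There is an integer $Q_0\equiv N_{2k-1}$ mod $q$, with $Q_0=0$ if $d<2k-1$, such that
\begin{equation*}
(q-1)\bar N(\det M)\equiv(-1)^kq^{k(k-1)}Q_0\mod q^{a_{k-1}}.
\end{equation*}
\item If $n\geq(k-1)d+2k-2$ then $N_{2k-2}\equiv0$ mod $q$.
\end{enumerate}
\end{prop}
\begin{proof}
The bound on $d$ gives $n=a_0>a_1>\ldots>a_{k-1}$. The polynomial $H(t)=\sum_xt^{\kappa(x)}$ has $H(0)=(q-1)\bar N(\det M)$ and $H(1)=q^n$. We divide it with remainder by
\begin{equation*}
\Pi(t)=(t-1)\prod_{j=1}^{k-1}(t^2-q^{2j}).
\end{equation*}
Let $Q_0\in\ZZ$ be the constant term of the quotient. It vanishes if $d<\deg\Pi=2k-1$. Modulo $q$ we have $\Pi\equiv t^{2k-2}(t-1)$, so the quotient of $t^\kappa$ is $1+t+\ldots+t^{\kappa-2k+1}$ if $\kappa\geq2k-1$.
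Hence $Q_0\equiv N_{2k-1}$. Lagrange interpolation of the remainder at $1,\pm q,\ldots,\pm q^{k-1}$ gives
\begin{equation*}
H(0)-\Pi(0)Q_0=H(1)\prod_i\frac{q^{2i}}{q^{2i}-1}+\sum_j\frac{S_j^0+q^jS_j^1}{1-q^{2j}}\prod_{i\neq j}\frac{q^{2i}}{q^{2i}-q^{2j}},
\end{equation*}
where $i$ and $j$ run from 1 to $k-1$. In lowest terms all denominators are prime to $q$. Since $\Pi(0)=(-1)^kq^{k(k-1)}$, Lemma \ref{lem1} proves (1).

For (2) we do the same with $tH(t)$. Now the constant term of the quotient is $N_{2k-2}$ mod $q$, and $S_j^\varepsilon$ is replaced by $q^jS_j^{1-\varepsilon}$.
So the right hand side is divisible by $q^{a_{k-1}+1}$. The claim follows because $tH(t)$ vanishes at 0 and $a_{k-1}\geq k(k-1)$.
\end{proof}

For $k\geq2$ we call a system $k$-\emph{admissible} if
\begin{equation}\label{adm}
d\geq2k-1\quad\hbox{and}\quad n\geq(k-1)d+2k-1.
\end{equation}

\begin{thm}\label{thm1}
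Let $M$ be a system of type $(n,d)$ over $\FF_q$ with $d\geq1$. Then $q^{\mu(n,d)}$ divides $\bar N(\det M)$. If $M$ is $k$-admissible then
\begin{equation}\label{lead}
\bar N(\det M)\equiv(-1)^{k-1}q^{k(k-1)}N_{2k-1}(M)\mod q^{k(k-1)+1}.
\end{equation}
For a connected graph $\Gamma$ with $n$ edges, $h$ independent cycles and $d+1$ vertices we have
\begin{eqnarray}
\bar N(\Psi_\Gamma)&\equiv&0\mod q^{\nu(n,h)}\quad\hbox{if }h\geq1,\label{div1}\\
\bar N(\bar\Psi_\Gamma)&\equiv&0\mod q^{\mu(n,d)}\quad\hbox{if }d\geq1.\label{div2}
\end{eqnarray}
\end{thm}
\begin{proof}
If $n<d$ then $\mu=0$. Otherwise let $j\geq1$ be maximal with $jd\leq n$ and $2j-1\leq d$, and apply Prop.\ \ref{prop1} (1) with $k=j+1$. The exponent $a_j$ is the $j$th term in Eq.\ (\ref{mu}).
If $2k-1\leq d$ then $kd>n$, so that $k(k-1)$ is the $k$th term. If $2k-1>d$ then $Q_0=0$. This proves the first claim and Eq.\ (\ref{div2}).
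For a $k$-admissible system we have $a_{k-1}>k(k-1)$, which gives Eq.\ (\ref{lead}).

Because $\mu(n,1)=n-1=\nu(n,1)$ we may assume $h\geq2$ in Eq.\ (\ref{div1}). If $n\leq3h-3$ then $\mu(n,h)\geq\nu(n,h)$. If $n>3h-3$ then $\Gamma$ has a vertex of degree 1 or 2.
In the first case $\Psi_\Gamma$ does not depend on the variable of the attached edge. In the second case it depends only on the sum of the two variables.
Either way, contracting one attached edge divides $\bar N$ by $q$. As $\nu(n,h)\leq\nu(n-1,h)+1$ the result follows by induction.
\end{proof}

In particular $c_2(\Gamma,q)\equiv-N_3(M_\Gamma)$ mod $q$ if $h\geq3$ and $n\geq h+3$, whether or not $\Gamma$ has a 3-valent vertex.

\subsection{Methods}\label{s22}

By Eq.\ (\ref{lead}) we need a way to show that $N_{2k-1}$ is not always divisible by $q$. In this subsection we fix a prime $p$ and an integer $k\geq2$, and we set $c=2k-1$.
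All systems and varieties are defined over $\FF_p$, and $q=p^f$. For a tuple $x$ we write $\dd x=\bigwedge\dd x_i$ and $\dlog x=\bigwedge\dd x_i/x_i$.

Let $A$ be a symmetric $d\times d$ matrix of regular functions on a smooth variety. The locus where $A$ has corank $\geq c$ has expected codimension $\binom{c+1}2=kc$.
Let $Z$ be an irreducible component of this locus on which the generic corank is exactly $c$. Over the function field of $Z$ choose a basis $e=(e_1,\ldots,e_d)$ whose first $c$ vectors span the kernel of $A$, and set
\begin{equation*}
\sigma(A)=\det(e)^{-2k}\,\det(e_a^TAe_b)_{a,b>c}^{\,k}\bigwedge_{1\leq a\leq b\leq c}e_a^T(\dd A)e_b.
\end{equation*}
This does not depend on $e$, because a base change $g$ in the kernel multiplies the wedge product by $\det(g)^{c+1}=\det(g)^{2k}$. We call $Z$ \emph{transversal} if $\sigma(A)\neq0$.

If $U$ is an invertible matrix of regular functions then $\sigma(U^TAU)=\det(U)^{2k}\sigma(A)$, since the terms with $\dd U$ vanish on kernel vectors.
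Hence, if $A'$ is the Schur complement of an invertible principal block $D$ of $A$, then $A'$ has the same corank as $A$ and
\begin{equation}\label{schur}
\sigma(A)=\det(D)^k\sigma(A').
\end{equation}
A symmetric matrix of rank $r=d-c$ has a non-zero principal $r\times r$ minor $\Delta$. Where $\Delta\neq0$ the corank locus is cut out by the $kc$ entries $z=(z_{ab})_{a\leq b}$ of the Schur complement, and
\begin{equation}\label{local}
\sigma(A)=\Delta^k\dd z.
\end{equation}
So a transversal component has codimension $kc$, and a top form $\eta$ on the ambient variety that is regular at the generic point of $Z$ induces a rational top form $\eta/\sigma(A)$ on $Z$.

Let $X$ be the generic symmetric $d\times d$ matrix with $d\geq c$. Let $S=\FF_p[X]$, let $I$ be the ideal of its $(r+1)\times(r+1)$ minors, and let $I^{[p]}$ be generated by their $p$th powers.
By a theorem of Kutz \cite{KUTZ}, $S/I$ is a Cohen-Macaulay domain of codimension $kc$. Let $F_\bullet$ be its minimal graded free resolution, with differentials $\partial_i(X)$.
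We write $X^p$ for the entrywise power. Because Frobenius is flat on $S$, the matrices $\partial_i(X^p)$ resolve $S/I^{[p]}$. In particular $I^{[p]}$ is $I$-primary.
The projection $S/I^{[p]}\to S/I$ lifts to homogeneous square matrices $\tau_i(X)$ with
\begin{equation}\label{tau}
\tau_0=1,\qquad\partial_i(X)\tau_i(X)=\tau_{i-1}(X)\partial_i(X^p).
\end{equation}
The Gorenstein property in the next lemma is due to Goto \cite{GOTO}, and $\Theta$ is the polynomial that occurs in Fedder's criterion \cite{FED}.

\begin{lem}\label{lem2}
The last module $F_{kc}$ has one generator, of degree $kd$. All generators of the other $F_i$ have degree at most $(k-1)d+2k-2$.
The polynomial $\Theta=\tau_{kc}$ has degree $kd(p-1)$, and for every principal $r\times r$ minor $\Delta$ of $X$,
\begin{equation}\label{theta}
\Theta\equiv\Big(\Delta^k\prod_{a\leq b}z_{ab}\Big)^{p-1}\mod I^{[p]}S[\Delta^{-1}].
\end{equation}
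\end{lem}
\begin{proof}
On the locus of corank exactly $c$ the module $\Ext_S^{kc}(S/I,S)$ is the determinant of the normal bundle. By Eq.\ (\ref{local}) it is generated there by $1/\sigma(X)$.
The complement of this locus in ${\rm Spec}\,S/I$ is empty or has codimension $c+1\geq2$. Both $S/I$ and the Ext-module are Cohen-Macaulay, so $1/\sigma(X)$ is a free generator everywhere.
The degree of $\sigma(X)$ is $kr+kc=kd$. Hence $F_{kc}=S(-kd)$ and $F_\bullet$ is self-dual. For $i\geq1$ the generators of $F_i$ have degree $\geq r+1$, so those of $F_{kc-i}$ have degree $\leq kd-r-1=(k-1)d+2k-2$.

The polynomial $\Theta$ represents the natural map $\Ext^{kc}(S/I,S)\to\Ext^{kc}(S/I^{[p]},S)$ with respect to the generator $1/\sigma(X)$ and its Frobenius pull-back.
Over $S[\Delta^{-1}]$ the Koszul complexes of $z$ and $z^p$ provide generators $[z]$ and $[z^p]$, and the map sends $[z]$ to $(\prod z_{ab})^{p-1}[z^p]$. Our two generators are $\Delta^{-k}[z]$ and $\Delta^{-kp}[z^p]$. This gives Eq.\ (\ref{theta}).
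\end{proof}

We use the Cartier operator $C$ on the rational top forms of an irreducible variety over $\FF_p$ (see Sect.\ 1.3 of \cite{BK}). It is additive and satisfies $C(g^p\omega)=gC(\omega)$.
If $\dd x$ is a non-zero top form, $C$ maps $x^a\dlog x$ to $x^{a/p}\dlog x$ if $p$ divides the multi-index $a$, and to 0 otherwise. Two rules follow from this formula.
First, $C(\omega\wedge\dlog w)=C(\omega)\wedge\dlog w$ for new independent variables $w$. Second, let $z$ be a regular system of parameters at the generic point of a subvariety $Z$.
Then $C$ preserves the forms $\eta/\prod z_i$ with $\eta$ regular at that point, and it commutes with the residue map $\eta/\prod z_i\mapsto(\eta/\dd z)|_Z$.

For a $k$-admissible system $M$ let $W$ be the space of homogeneous polynomials of degree $kd-n$ in $\FF_p[x_1,\ldots,x_n]$. We define a linear map $T:W\to W$ and a polynomial $\chi_M\in\FF_p[t]$ by
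\begin{equation*}
T(P)\,\dd x=C\big(\Theta(M(x))P\,\dd x\big),\qquad\chi_M(t)=\det(1-tT).
\end{equation*}
If we change $\Theta$ by an element of $I^{[p]}$ of the same degree, then $T(P)$ changes by an element of the ideal generated by the $(r+1)\times(r+1)$ minors of $M(x)$.
This element is zero, because Eq.\ (\ref{adm}) says that $kd-n\leq r$. So $T$ depends only on $\Theta$ mod $I^{[p]}$.

The next proposition is a version of the congruence formula for zeta-functions \cite{KATZ}. We prove it by Dwork's trace argument \cite{DWOR}, since the corank locus of a graph need not have the expected dimension.

\begin{prop}\label{prop2}
If $M$ is $k$-admissible then
\begin{equation}\label{zeta}
\zeta(t):=\exp\sum_{f\geq1}N_c(M)\big|_{q=p^f}\,\frac{t^f}f\ \equiv\ \chi_M(t)^{(-1)^{n+k+1}}\mod p.
\end{equation}
If $N_c(M)$ converges $p$-adically to an integer $a$ for $f\to\infty$ then $\chi_M=(1-t)^{|a|}$.
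\end{prop}
\begin{proof}
Set $\tau^{(f)}(X)=\tau(X)\tau(X^p)\cdots\tau(X^{p^{f-1}})$. Let $A$ be a symmetric matrix over $\FF_q$ and let $\mathfrak m\subset S\otimes\FF_q$ be its maximal ideal.
By Eq.\ (\ref{tau}), $\tau_\bullet^{(f)}(A)$ is an endomorphism of the complex $F_\bullet(A)$. It is the identity on $H_0$, which has dimension 1 if $A$ has corank $\geq c$ and is zero otherwise.

We claim that it is nilpotent on $H_i$ for $i\geq1$. Let $v$ be a constant vector with $\partial_i(A)v=0$. Then
$\partial_i(X)\tau_i^{(fe)}(X)v=\tau_{i-1}^{(fe)}(X)\partial_i(X^{q^e})v$ has entries in $\mathfrak m^{q^e}$. By the Artin-Rees lemma it lies in $\partial_i(\mathfrak mF_i)$ for large $e$.
Because $F_\bullet$ is exact in degree $i$, the vector $\tau_i^{(f)}(A)^ev$ is a boundary. This proves the claim.
Therefore $\prod_i\det(1-t\tau_i^{(f)}(A))^{(-1)^i}$ equals $1-t$ if $A$ has corank $\geq c$, and 1 otherwise. Comparing Euler factors we obtain $\zeta\equiv\prod_iL_i^{(-1)^i}$ mod $p$, where
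\begin{equation*}
L_i(t)=\prod_x\det\big(1-t^{\deg x}\tau_i^{(\deg x)}(M(x))\big)^{-1}
\end{equation*}
and $x$ runs over the closed points of $\A^n$.

Fix $i$ and let $b_u$ be the degrees of the generators of $F_i$. Lift $\tau_i(M(x))$ to a matrix $\tau(x)$ over $\ZZ[x]$ whose $(u,v)$-entry is homogeneous of degree $pb_v-b_u$.
Replacing points by their Teichm\"uller lifts we lift $L_i$ to $\exp\sum_f\Sigma_ft^f/f$, where $\Sigma_f$ is the sum of $\tr\tau^{(f)}(x)$ over the solutions of $x^q=x$ in characteristic zero.
Let $\psi$ be the linear map with $\psi(x^a)=x^{a/p}$ if $p|a$ and $\psi(x^a)=0$ otherwise. For $J\subset\{1,\ldots,n\}$ let $U_J$ be the operator $P\mapsto\psi(P\tau)$ on row vectors whose entries $P_u$
are homogeneous of degree $b_u$ and divisible by $\prod_{j\in J}x_j$. The trace of $U_J^f$ is the sum of the coefficients of those monomials $x^{(q-1)a}$ in $\tr\tau^{(f)}$ for which $a_j>0$ for all $j\in J$.
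In one variable, $\sum_{x^q=x}x^b$ equals $q$ for $b=0$, equals $q-1$ for positive multiples $b$ of $q-1$, and vanishes otherwise. Thus
\begin{equation*}
\Sigma_f=\sum_J(-1)^{|J|}q^{n-|J|}\tr U_J^f,
\end{equation*}
and the lift of $L_i$ is $\prod_J\det(1-p^{n-|J|}tU_J)^{(-1)^{|J|+1}}$. Modulo $p$ only $J=\{1,\ldots,n\}$ remains. For $i<kc$ this $U_J$ acts on the zero space, because $b_u<n$ by Lemma \ref{lem2} and Eq.\ (\ref{adm}).
For $i=kc$ multiplication by $x_1\cdots x_n$ identifies $T$ with $U_J$ mod $p$. Since $c$ is odd we arrive at Eq.\ (\ref{zeta}).

By rationality \cite{DWOR} we have $N_c-a=\sum m_i\alpha_i^f$ with distinct $\alpha_i\in\bar\QQ_p^\times$ and integers $m_i\neq0$. If this sequence tends to 0 then so does each $\alpha_i^f$ (invert a Vandermonde matrix).
So $\zeta\equiv(1-t)^{-a}$ mod $p$. The last claim follows because $\chi_M$ is a polynomial.
\end{proof}

We call a rational top form $\omega$ \emph{persistent} if $C^i\omega\neq0$ for all $i\geq0$. A form with a persistent residue is persistent. For a system $M$, a transversal component $Z$, and a rational function $P$ that is regular at
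the generic point of $Z$ we write
\begin{equation*}
\omega_P=P\,\dd x/\sigma(M).
\end{equation*}

\begin{cor}\label{cor1}
Let $M$ be $k$-admissible. If $\omega_P$ is persistent for some $P\in W$ on some transversal component, then $N_c(M)\not\equiv0$ mod $q$ for infinitely many powers $q$ of $p$.
\end{cor}
\begin{proof}
For any $P\in W$ the form $\omega_P$ is the residue of $P\,\dd x/g$ with $g=\Delta^k\prod z_{ab}$. We have $C(P\,\dd x/g)=C(g^{p-1}P\,\dd x)/g$. By Eq.\ (\ref{theta}) the numerator is congruent to $T(P)\,\dd x$ modulo the $z_{ab}$.
Hence $C\omega_P=\omega_{T(P)}$. If some $\omega_P$ is persistent then $T$ is not nilpotent and $\chi_M\neq1$. By Prop.\ \ref{prop2} the numbers $N_c$ do not tend to 0 $p$-adically.
\end{proof}

We end this subsection with three ways to enlarge a system. The first adds edges to a graph.

\begin{lem}\label{lem3}
Let $k=2$. Let $\gamma$ be a connected spanning subgraph of $\Gamma$ with at least 4 vertices and at least 3 independent cycles. Then $\chi_{M_\gamma}$ divides $\chi_{M_\Gamma}$.
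\end{lem}
\begin{proof}
Both systems are 2-admissible, and we may assume that $\Gamma$ has one more edge than $\gamma$. Extend a basis of cycles of $\gamma$ by one cycle through the new edge.
The new edge variable occurs only in the last diagonal entry $s$ of $M_\Gamma$, so we may take $s$ as a coordinate in its place. Then $M_\Gamma$ is obtained from the generic matrix
\begin{equation*}
X'=\begin{pmatrix}X&b\\b^T&s\end{pmatrix}
\end{equation*}
by substituting $M_\gamma(x)$ for $X$ and linear forms in $x$ for $b$. We mark the objects that belong to $X'$ with a prime and set $\tilde X=X-bb^T/s$.

After inverting $s$ the ideal $I'$ becomes $I(\tilde X)$. We compare Eq.\ (\ref{theta}) for the principal minors $s\Delta(\tilde X)$ of $X'$ and $\Delta(\tilde X)$ of $\tilde X$. Since $I^{[p]}$ is primary we find
\begin{equation*}
E:=\Theta'-s^{2p-2}\Theta(\tilde X)\ \in\ I(\tilde X)^{[p]}\,\FF_p[\tilde X,b,s^{\pm1}].
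\end{equation*}
Expand $E$ in powers of $s$ over $\FF_p[X,b]$. Its leading coefficient lies in $I^{[p]}\FF_p[X,b]$. For each minor $\delta$ generating $I$, the polynomial $s\delta(\tilde X)$ is a minor generating $I'$, with leading term $s\delta(X)$.
So we can lower the degree of $E$ in $s$ below $p\leq2p-2$ by changing $\Theta'$ modulo $I'^{[p]}$. Afterwards $\Theta'=s^{2p-2}\Theta(X)+\ldots$, where the dots stand for lower powers of $s$.

It follows that $T'(sP+P_0)=s\,T(P)+P_1$ if $P$ and $P_0$ are free of $s$, with $P_1$ free of $s$. Thus $T$ is a subquotient of $T'$.
\end{proof}

The other two constructions apply to systems $M=\sum_ex_e\ell_e^2$. They add a basis vector $\xi$ and terms $\sum_ay_a(\xi-\lambda_a)^2$ with $\lambda_a\in\FF_p^d$. The new diagonal entry is $s=\sum_ay_a$.
For $s\neq0$ the new terms contribute
\begin{equation}\label{mesh}
\sum_{a<b}\frac{y_ay_b}s(\lambda_a-\lambda_b)^2
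\end{equation}
to the Schur complement of $s$. This is the star-mesh transformation of electrical networks. For $k=2$ the following lemma is a variant of the double triangle reduction in \cite{BS}.

\begin{lem}\label{lem4}
Let $M=\sum_ex_e\ell_e^2$ be $k$-admissible with $\ell_3=\ell_1-\ell_2$. Let $M'$ be the system of type $(n+2,d+1)$ in which the term $x_3\ell_3^2$ is replaced by $y_0\xi^2+y_1(\xi-\ell_1)^2+y_2(\xi-\ell_2)^2$.
Then $N_c(M')\equiv N_c(M)$ mod $q$.
\end{lem}
\begin{proof}
For $s\neq0$ the Schur complement is $M$ with $x_3=y_1y_2/s$ and with shifted $x_1,x_2$. Each point of $\FF_q^n$ arises from $(q-1)^2$ or $(q-1)(2q-1)$ points. So this part contributes $N_c(M)$ mod $q$.

For $s=0$ the last column of $M'$ is $-b$, where $b=y_1\ell_1+y_2\ell_2$. The rank does not change if we add $y_1b\ell_1^T-y_2\ell_2b^T=y_1^2\ell_1^2-y_2^2\ell_2^2$, or any multiple of it, to $M'$.
If $(y_1,y_2)\neq0$ this is a free action of $\FF_q$ on $(x_1,x_2)$, so these points contribute 0 mod $q$.
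The remaining points have $y=0$. They contribute $N_{c-1}(M|_{x_3=0})$, which vanishes mod $q$ by Prop.\ \ref{prop1} (2).
\end{proof}

For $M_\Gamma$ the hypothesis $\ell_3=\ell_1-\ell_2$ holds for the suitably oriented edges at a 3-valent vertex $v$ of a simple graph. The new system belongs to the graph in which $v$ is replaced by a triangle and edge 3 is contracted.
Equivalently, one subdivides an edge at $v$ and joins the new vertex to another neighbor of $v$. We call this a \emph{triangle move}. It preserves $n-2h$, simplicity, 2-connectivity, and the existence of a 3-valent vertex.

The last construction was suggested by the Martin recursion in \cite{PY}. We say that a subvariety of $\A^n$ \emph{meets the torus} if no coordinate vanishes identically on it.

\begin{lem}\label{lem5}
Let $M=\sum_ex_e\ell_e^2$, let $1\leq j\leq k$, and let $\lambda_1,\ldots,\lambda_{2j}\in\FF_p^d$. Assume that $M$ has distinct terms $x_{ab}(\lambda_a-\lambda_b)^2$ for all $a,b$ with $0<b-a\leq j$.
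Let $M'$ be the system of type $(n+j,d+1)$ obtained by deleting the $j$ terms with $b-a=j$ and adding $\sum_{a=1}^{2j}y_a(\xi-\lambda_a)^2$.

If $\omega_P$ is persistent on a transversal component $Z$ of $M$ and $P$ does not depend on the $x_{ab}$, then $\omega_{s^{k-j}P}$ is persistent on a transversal component $Z'$ of $M'$. If $Z$ meets the torus then so does $Z'$.
\end{lem}
\begin{proof}
Denote the old variables in $M'$ by $x'$. We introduce coordinates $(x,u_1,\ldots,u_j)$. With $\pi_a=u_1\cdots u_a$ they are defined by
\begin{eqnarray*}
&&\pi_a=1/y_a,\qquad w_a:=x_{a,a+j}=y_ay_{a+j}/s\qquad(1\leq a\leq j),\\
&&x_{ab}=x'_{ab}+y_ay_b/s\qquad(0<b-a<j),
\end{eqnarray*}
and $x_e=x'_e$ for all other $e$. The inverse map is given by
\begin{equation*}
y_{a+j}=sw_a\pi_a,\qquad s=\frac1D\sum_{a=1}^j\frac1{\pi_a},\qquad D=1-\sum_{a=1}^jw_a\pi_a.
\end{equation*}
So we have an isomorphism between the open sets $sy_1\cdots y_j(y_1+\ldots+y_j)\neq0$ and $\pi_j\neq0$, $D\sum1/\pi_a\neq0$.
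The matrix $\partial w_a/\partial y_{b+j}=(y_a/s)(\delta_{ab}-y_{a+j}/s)$ has determinant $Dy_1\cdots y_j/s^j$. Therefore
\begin{equation*}
\dd x'\wedge\dd y=\pm s^jD^{-1}\,\dd x\wedge\dlog u.
\end{equation*}
By Eq.\ (\ref{mesh}) the Schur complement of $s$ in $M'$ is
\begin{equation*}
A(x,u)=M(x)+\sum_{b-a>j}w_{b-j}\,u_{a+1}\cdots u_{b-j}\,(\lambda_a-\lambda_b)^2.
\end{equation*}
This matrix is regular on all of $\A^{n+j}$, and $A(x,0)=M(x)$. Because $Z$ is transversal, the local equations $z$ of the corank locus of $A$, together with $u$, form a regular system of parameters at the generic point of $Z\times\{0\}$.
Hence $Z\times\{0\}$ lies on a unique component $Z'$. This component is transversal, and its local ring along $Z\times\{0\}$ is regular with parameters $u$.
In this ring $D$ and $\pi_j\sum1/\pi_a$ are units. So $Z'$ meets the open set above and corresponds to a transversal component of $M'$. By Eq.\ (\ref{schur}),
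\begin{equation*}
\omega_{s^{k-j}P}=\pm\frac{P\,\dd x\wedge\dlog u}{D\,\sigma(A)}.
\end{equation*}
The residue of this form at $u=0$ is $\pm\omega_P$, so it is persistent.

Assume that $Z$ meets the torus. Then all $x_e$ are units in the local ring, and so is $s\pi_j$. Thus no $y_a$ vanishes on $Z'$. For $0<b-a<j$ the shift $y_ay_b/s$ is a unit times
\begin{equation*}
\frac{\pi_j}{\pi_a\pi_b}\ \ (b\leq j),\qquad\frac{\pi_{b-j}}{\pi_a}\ \ (a\leq j<b),\qquad\frac{\pi_{a-j}\pi_{b-j}}{\pi_j}\ \ (j<a).
\end{equation*}
Each of these is a non-constant Laurent monomial in $u$. So the shift differs from the unit $x_{ab}$, and $x'_{ab}\neq0$ on $Z'$.
\end{proof}

\subsection{Results}

For $m\geq7$ let $G_m$ be the graph with vertex set $\ZZ/m$ in which $i$ is joined to $i\pm1$, $i\pm2$, $i\pm3$. Its edges are partitioned by the triangles $\delta_i=\{i,i+1,i+3\}$.
Let $\Gamma_m$ be the graph in which each of these triangles is replaced by a star with a new center, also called $\delta_i$. It is simple and cubic, with $n=3m$ and $h=m+1$.
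It is 2-connected because it has the Hamiltonian cycle $1,\delta_1,2,\delta_2,\ldots$. We have $G_7=K_7$, and $\Gamma_7$ is the Heawood graph.

\begin{prop}\label{prop3}
Let $m\geq7$. For every prime $p$ we have $N_5(M_{\Gamma_m})\not\equiv0$ mod $q$ for infinitely many powers $q$ of $p$.
\end{prop}
\begin{proof}
We take $k=3$ and write $g_{uv}$ for the edge variables of $G_m$.

\emph{Step 1. The system $L_{G_m}$ has a transversal component $Z$ that meets the torus and on which $\omega_{P_1}$ is persistent, where $P_1=1/(g_{14}g_{25}g_{36})$.}

For $m=7$ we take a root different from 7 and eliminate the vertex 7. With $s=\sum_ug_{u7}$ the corank is 5 exactly if $g_{uv}=-g_{u7}g_{v7}/s$ for all $1\leq u<v\leq6$.
This defines a transversal component with coordinates $g_{17},\ldots,g_{67}$ that meets the torus. By Eq.\ (\ref{local}),
\begin{equation*}
\omega_{P_1}=\pm P_1s^{-3}\bigwedge_u\dd g_{u7}=\pm\bigwedge_u\dlog g_{u7},
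\end{equation*}
which is fixed by $C$. Now apply Lemma \ref{lem5} with $j=3$ and $(\lambda_1,\ldots,\lambda_6)=(\epsilon_4,\ldots,\epsilon_9)$. It inserts a vertex between 6 and 7 and turns $G_m$ into $G_{m+1}$.
The edges $\{i,i+3\}$ that it involves have $i=4,5,6$, whereas those in $P_1$ have $i=1,2,3$. So Step 1 follows by induction.

For a triangle $\delta=\{u,v,w\}$ among the $\delta_i$ we set
\begin{equation}\label{star}
\rho_\delta=g_{uv}g_{uw}+g_{uv}g_{vw}+g_{uw}g_{vw},\qquad x_{\delta,u}=g_{vw}/\rho_\delta.
\end{equation}

\emph{Step 2. No $\rho_\delta$ vanishes on $Z$, and $\omega_{P_2}$ is persistent for $P_2=x_{\delta_1,4}\,x_{\delta_2,5}\,x_{\delta_3,3}$.}

Let $L$ be the full $m\times m$ Laplacian of $G_m$. At the generic point of $Z$ its kernel has dimension 6. Since all $g_{i,i+3}$ are non-zero, a kernel vector that vanishes on six consecutive vertices is zero.
Let $B=\{1,\ldots,6\}$ and let $J$ be the set of the other vertices. The coordinate subspace of $J$ is then a complement of the kernel, so $\det L_{JJ}\neq0$ on $Z$.
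The Schur complement $\Lambda$ of $L_{JJ}$ has zero row sums. Taking the root in $B$ we get
\begin{equation*}
\sigma(L_{G_m})=\pm(\det L_{JJ})^3\bigwedge_{u<v\in B}\dd\Lambda_{uv}.
\end{equation*}

We adjoin invertible variables $\phi_1,\ldots,\phi_m$ and set $A_{uv}=L_{uv}/(\phi_u\phi_v)$, so that $A\phi=0$. Let $a$ be the tuple consisting of the $a_{uv}=g_{uv}/(\phi_u\phi_v)$ for all edges and the diagonal entries $A_{ww}$ for $w\in J$.
Where $\det L_{JJ}\neq0$ the map $(g,\phi)\mapsto(a,\phi_B)$ is an open immersion, because $\phi_J=-A_{JJ}^{-1}A_{JB}\phi_B$.
For fixed $a_{uv}$ and $\phi_B$ the equation $A\phi=0$ gives $\bigwedge_{w\in J}\dd A_{ww}=\pm\det A_{JJ}\dlog\phi_J$. As $G_m$ is 6-regular we obtain
\begin{equation*}
\dd g\wedge\dlog\phi=\pm\frac{\prod_{u=1}^m\phi_u^6}{\det A_{JJ}}\,\dd a\wedge\dlog\phi_B.
\end{equation*}
Moreover $\det L_{JJ}=\det A_{JJ}\prod_{w\in J}\phi_w^2$. For $u\neq v$ we have $\Lambda_{uv}=\phi_u\phi_v\Lambda^*_{uv}$, where $\Lambda^*_{uv}$ depends only on $a$.
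Hence $Z\times\GG_{\rm m}^m$ is birational to $Z^*\times\A^6$, where $Z^*$ is a component of the zero locus of the $\Lambda_{uv}^*$. Collecting powers of $\phi$ we find
\begin{equation}\label{gauge}
\omega_1\wedge\dlog\phi=\pm\Omega\wedge\dd\phi_B,\qquad\Omega=\frac{\dd a}{(\det A_{JJ})^4\bigwedge_{u<v}\dd\Lambda^*_{uv}}.
\end{equation}
Here $\Omega$ is a top form on $Z^*$.

We have $\rho_\delta=\phi_u\phi_v\phi_w\,l_\delta$ with
\begin{equation*}
l_\delta=a_{uv}a_{uw}\phi_u+a_{uv}a_{vw}\phi_v+a_{uw}a_{vw}\phi_w.
\end{equation*}
If $\delta\subset B$ this is a non-zero linear form on $\A^6$, so $\rho_\delta\neq0$ on $Z$. The argument so far applies to any six consecutive vertices in place of $B$. Thus no $\rho_\delta$ vanishes on $Z$.

The triangles $\delta_1,\delta_2,\delta_3$ lie in $B$, and
\begin{equation*}
P_1=\frac1{a_{14}a_{25}a_{36}\,\phi_1\cdots\phi_6},\qquad P_2=\frac{a_{12}a_{23}a_{46}}{\phi_3\phi_4\phi_5\,l_{\delta_1}l_{\delta_2}l_{\delta_3}}.
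\end{equation*}
The six linear forms $\phi'=(\phi_3,\phi_4,\phi_5,l_{\delta_2},l_{\delta_1},l_{\delta_3})$ are triangular in $(\phi_3,\phi_4,\phi_5,\phi_2,\phi_1,\phi_6)$, with determinant $a_{23}a_{25}\cdot a_{12}a_{14}\cdot a_{36}a_{46}$.
With $\Omega'=\Omega/(a_{14}a_{25}a_{36})$ Eq.\ (\ref{gauge}) becomes
\begin{equation*}
\omega_{P_1}\wedge\dlog\phi=\pm\Omega'\wedge\dlog\phi_B,\qquad\omega_{P_2}\wedge\dlog\phi=\pm\Omega'\wedge\dlog\phi'.
\end{equation*}
By Step 1 and the first equation $\Omega'$ is persistent. By the second equation so is $\omega_{P_2}$.

\emph{Step 3. Passage to $\Gamma_m$.}

We regard the $x_{\delta,u}$ as the edge variables of $\Gamma_m$. On the open set where all variables and all $\rho_\delta$ are non-zero, Eq.\ (\ref{star}) is an isomorphism whose inverse has the same form.
Its Jacobian gives $\dd x=\pm\prod_\delta\rho_\delta^{-3}\dd g$. Let $E$ be the reduced incidence matrix of $\Gamma_m$, with root in $\ZZ/m$, and consider
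\begin{equation*}
\begin{pmatrix}\diag(x)&E\\E^T&0\end{pmatrix}.
\end{equation*}
In a basis of the edge space made of cycles and of the edges of a spanning tree, $M_{\Gamma_m}(x)$ is the Schur complement of a block with determinant $\pm1$.
On the other hand, eliminating $\diag(x)$ leaves $-L_{\Gamma_m}(1/x)$. Eliminating the centers $\delta$ as well leaves $-L_{G_m}(g)$, by Eq.\ (\ref{mesh}).
These two eliminated blocks have total determinant
\begin{equation*}
\pm\prod_\delta x_{\delta,u}x_{\delta,v}x_{\delta,w}\big(x_{\delta,u}^{-1}+x_{\delta,v}^{-1}+x_{\delta,w}^{-1}\big)=\pm\prod_\delta\rho_\delta^{-1}.
\end{equation*}
By Eq.\ (\ref{schur}), $Z$ corresponds to a transversal component of $M_{\Gamma_m}$, and $\dd x/\sigma(M_{\Gamma_m})=\pm\dd g/\sigma(L_{G_m})$.
The function $P_2$ is a polynomial in $x$ of degree $3=3h-n$. The system $M_{\Gamma_m}$ is 3-admissible because $m\geq7$. Now Cor.\ \ref{cor1} applies.
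\end{proof}

We say that a polynomial $f$ \emph{attains the exponent} $e$ if for every prime $p$ there are infinitely many powers $q$ of $p$ with $\bar N(f)\not\equiv0$ mod $q^{e+1}$.

\begin{thm}\label{thm2}
The exponents in Eqs.\ (\ref{div1}) and (\ref{div2}) are optimal.
\begin{enumerate}
\item For all $n\geq h\geq1$ there is a connected graph $\Gamma$ with $n$ edges and $h$ independent cycles such that $\Psi_\Gamma$ attains the exponent $\nu(n,h)$.
If $h\geq3$ and $n\leq\binom{n-h+1}2$ (so that simple graphs exist) then $\Gamma$ can be chosen simple and 2-connected.
\item For all $n\geq d\geq1$ there is a connected graph $\Gamma$ with $n$ edges and $d+1$ vertices such that $\bar\Psi_\Gamma$ attains the exponent $\mu(n,d)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Eq.\ (\ref{lead}) the determinant of a $k$-admissible system attains the exponent $k(k-1)$ if, for every $p$, we have $N_{2k-1}\not\equiv0$ mod $q$ for infinitely many powers $q$ of $p$.

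(1) Recall that subdividing an edge multiplies $\bar N(\Psi_\Gamma)$ by $q$. We distinguish three cases.

If $\nu=n-h$ we take a tree with $h$ self-loops, which has $\bar N=q^{n-h}(q-1)^{h-1}$. This case does not occur if $h\geq3$ and simple graphs exist, because then $n-h\geq3$.

If $\nu=2+(n-2h)_+<n-h$ then $h_0=\min(h,n-h)\geq3$. The system $M_{K_4}$ is an isomorphism onto the symmetric $3\times3$ matrices, so it has $N_3=1$.
Triangle moves produce a simple 2-connected graph $\gamma$ with $2h_0$ edges and $h_0$ independent cycles. It has $N_3\equiv1$ mod $q$ by Lemma \ref{lem4}.
For $n\geq2h$ we subdivide $n-2h$ times. For $n<2h$ we add $2h-n$ edges to $\gamma$, keeping the graph simple if this is possible. By Prop.\ \ref{prop2} we have $\chi_{M_\gamma}=1-t$.
So $\chi_{M_\Gamma}\neq1$ by Lemma \ref{lem3}, and $N_3(M_\Gamma)$ does not tend to 0 $p$-adically.

In the remaining case the third term of Eq.\ (\ref{nu}) is smaller than the other two. This means $h\geq8$ and $n\geq2h+5$. For $n\geq3h-3$ we subdivide $\Gamma_{h-1}$ a total of $n-3h+3$ times.
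For $n<3h-3$ we apply $3h-3-n$ triangle moves to $\Gamma_{n-2h+2}$. All graphs on the way are 3-admissible since $n-2h$ stays fixed. The claim follows from Prop.\ \ref{prop3} and Lemma \ref{lem4}.

(2) A self-loop multiplies $\bar N(\bar\Psi_\Gamma)$ by $q$, and a pendant edge multiplies it by $q-1$. Let $k$ be the smallest index at which the minimum in Eq.\ (\ref{mu}) is reached. For $k=1$ we take a tree with $n-d$ self-loops.
Let $k\geq2$. Comparing with the term $k-1$ we see that Eq.\ (\ref{adm}) holds. By adding self-loops we reduce the problem to attaining the exponent $k(k-1)$ for $0\leq kd-n\leq d-c$, where $c=2k-1$.

Write $kd-n=\alpha(k-1)+\beta$ with $0\leq\beta\leq k-2$, and set $d'=d-\alpha$, $n'=n-\alpha$. Then $n'=kd'-\beta$ and $d'-c\geq\beta$. So the type $(n',d')$ is $k$-admissible.
It suffices to treat this type and to attach $\alpha$ pendant edges.

The system $L_{K_{2k}}$ is an isomorphism onto the symmetric $c\times c$ matrices. The origin is a transversal component, and $\omega_1=\pm1$ is persistent. The graph has a sequence of $2k$ vertices
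in which any two at distance $\leq k$ are adjacent. Lemma \ref{lem5} with $j=k$ applies to such a sequence $v_1,\ldots,v_{2k}$. In the new graph $v_1,\ldots,v_k,\xi,v_{k+1},\ldots,v_{2k-1}$ is again such a sequence.
We apply the lemma $d'-c$ times, always with $j=k$, except that the last application has $j=k-\beta$ and uses the first $2j$ vertices of the sequence. (If $d'=c$ then $\beta=0$.)
The result is a graph whose Laplacian has type $(n',d')$, with a persistent $\omega_P$ for a polynomial $P$ of degree $\beta$. We conclude by Cor.\ \ref{cor1}.
\end{proof}

We return to Kontsevich's conjecture.

\begin{thm}\label{thm3}
Let $\Gamma$ be a graph with $m\geq4$ vertices and let $\gamma$ be a connected spanning subgraph with $2m-2$ edges. If $c_2(\gamma,p)\not\equiv0,-1$ mod $p$ for a prime $p$,
then $\bar N(\Psi_\Gamma)$ does not agree with any polynomial in $q$ on the powers of $p$.
\end{thm}
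\begin{proof}
Assume that it does. The polynomial has integer coefficients by rationality of the zeta-function (\cite{STAN}, or Lemma 2.12 in \cite{SCH}).
By Eq.\ (\ref{lead}) with $k=2$ there is a fixed integer that is congruent to $N_3(M_\Gamma)$ mod $q$ for all powers $q$ of $p$. So $\chi_{M_\Gamma}$ is a power of $1-t$ by Prop.\ \ref{prop2}.
For $\gamma$ we have $n=2h$ and $\dim W=1$. The linear term of Eq.\ (\ref{zeta}) gives $\chi_{M_\gamma}=1+c_2(\gamma,p)t$. By Lemma \ref{lem3} this polynomial is $1$ or $1-t$, contrary to the hypothesis.
\end{proof}

We apply the theorem to two known primitive $\phi^4$-graphs. Both are simple and have 3-valent vertices.
\begin{enumerate}
\item[(a)] The graph of Result 2.19 (6) in \cite{SCH} has 8 vertices, 14 edges, and $c_2\equiv1$ mod 5 at $q=5$. This single value was obtained there by computer.
\item[(b)] Brown and Schnetz \cite{BS} proved that there is a graph with 9 vertices and 16 edges for which $c_2\equiv-a_p^2$ mod $p$ at $q=p$. Here $p+1-a_p$ is the number of $\FF_p$-points on the
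elliptic curve $y^2+xy=x^3-x^2-2x-1$, which has conductor 49 and complex multiplication by $\QQ(\sqrt{-7})$.
\end{enumerate}

\begin{cor}\label{cor2}
For $m\geq8$ the number $\bar N(\Psi_{K_m})$ is not a polynomial in $q$. For $m\geq9$ and any integer $e\geq1$ it is not a polynomial on the prime powers $q\equiv1$ mod $e$, even if finitely many characteristics are excluded.
\end{cor}
\begin{proof}
For $m=8$ we use Thm.\ \ref{thm3} with graph (a). For $m\geq9$ we apply $m-9$ triangle moves to graph (b). By Lemma \ref{lem4} we obtain a spanning subgraph $\gamma$ of $K_m$ with $2m-2$ edges and $c_2(\gamma,p)\equiv-a_p^2$.
Let $p$ be any of the infinitely many primes with $p\equiv1$ mod $7e$. It splits in $\QQ(\sqrt{-7})$, so $a_p\neq0$. The curve has the rational 2-torsion point $(2,-1)$, so $a_p$ is even.
With $|a_p|\leq2\sqrt p<p-1$ we get $a_p^2\not\equiv0,1$ mod $p$. All powers of $p$ are 1 mod $e$, and Thm.\ \ref{thm3} applies.
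\end{proof}

The value in (a) is needed only for $m=8$. Nothing else in this paper relies on a computer calculation.

\section{Outlook: The Higher Coefficients}

Divisibility by $q^2$ lifts to the Grothendieck ring of varieties \cite{SCH}, \cite{BS}. Our proof of Thm.\ \ref{thm1} uses character sums and divisions, and we do not claim that it lifts.

For cubic graphs with at least 14 vertices the residue $N_5(M_\Gamma)$ mod $q$ takes the place of the $c_2$ invariant as the first coefficient that can be non-zero.
Proposition \ref{prop3} shows that it does not always vanish, but it does not compute its value. The operator $T$ that governs this coefficient acts on the numerators $P$ of the forms $P\,\dd x/\Psi_\Gamma^3$,
which are Feynman integrands in six dimensions. We leave open whether the coefficient is related to the periods of $\phi^3$-theory in the way $c_2$ is expected to be related to those of $\phi^4$-theory.

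\end{document}
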